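\documentclass[oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{corollary*}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The asymptotic adaptivity gap of unweighted stochastic packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the adaptivity gap of stochastic packing with $d$ resources is $(1+o(1))d$ for items of equal value, and at most $\big(\frac{1+\sqrt2}{2}+o(1)\big)d$ for items of arbitrary value.
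\end{abstract}
\maketitle

\section{Introduction}

This article is about the \emph{stochastic packing} problem of Dean, Goemans and Vondr\'ak \cite{DGV05}. An instance is a finite set of items. Item $i$ has a deterministic value $v_i\geq 0$ and a random size $S_i\in[0,\infty)^d$. The sizes of different items are independent and their laws are known, while the coordinates of one size may be correlated.

A \emph{policy} inserts distinct items, one at a time, into a container of capacity $\one=(1,\dots,1)$. It sees each size only after the insertion. The process ends when the policy stops, or when the total size first exceeds $1$ in some coordinate. The item causing such an \emph{overflow} earns nothing, and every earlier item earns its value.

An \emph{adaptive} policy may use the sizes it has seen to choose the next item. A \emph{non-adaptive} policy follows an ordering fixed in advance. Write $A$ and $N$ for the suprema of the expected value over these two classes. The \emph{adaptivity gap} is
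\[
G(d)=\sup \frac{A}{N},
\]
where the supremum runs over all $d$-dimensional instances with $N>0$. We write $G_{\mathrm u}(d)$ for the same supremum over \emph{unweighted} instances, those with $v_i=1$ for all $i$. In that case the goal is to pack as many items as possible.

It is known that $G(d)=O(d)$ \cite{DGV05}. We are interested in the constant in front of $d$.

A simple count shows where the difficulty lies. Call an entry of a size vector \emph{large} if it exceeds $\frac12$. A feasible packing contains at most $d$ large entries. So if an adaptive policy packs $T$ items, a typical one has a large entry with probability at most $q=d/T$. Suppose we insert typical items and assume that the first large entry causes an overflow. We are then guaranteed about $\frac1q-1$ items, which is one short of $T/d$. This loss is negligible when $T\gg d$, but it is a fixed fraction of the total when $T$ is comparable to $d$. Recovering the missing item is delicate, since a large entry may leave an arbitrarily small amount of room in its coordinate.

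In the unweighted problem the missing item can be recovered in full.

\begin{TheoremLetter}\label{thm:A}
For every $d\geq1$ we have $G_{\mathrm u}(d)\geq d+1$. There is an absolute constant $C$ such that, for all sufficiently large $d$,
\[
G_{\mathrm u}(d)\leq d+C\sqrt d\,(\log d)^2 .
\]
In particular $G_{\mathrm u}(d)/d\to1$ as $d\to\infty$.
\end{TheoremLetter}

For arbitrary values we recover only part of it.

\begin{TheoremLetter}\label{thm:B}
Let $\kappa=\frac{1+\sqrt2}{2}=1.2071\dots$. Then
\[
d+1\leq G(d)\leq(\kappa+o(1))\,d\qquad\text{as }d\to\infty.
\]
\end{TheoremLetter}

The lower bound comes from an elementary family of instances, constructed in Section \ref{S:3}. The substance of both theorems is in the upper bounds.

For Theorem \ref{thm:A} we take one item from each of several independent runs of an adaptive policy. In every coordinate, one of these runs leaves the most room next to its largest entry, and this room suffices for a typical item of each of the other runs. This observation gives exactly the missing item. An entropy argument then replaces the sizes seen in the runs by fresh ones. The proof is in Section \ref{S:4}.

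For Theorem \ref{thm:B} we take items with similar parameters from a single run, in their original order. In a given coordinate, a fresh size is at most the one seen in the run with probability at least one half. Section \ref{S:5} turns this into the constant $\kappa$. In both proofs the ordering is built from a nearly optimal adaptive policy, so we make no algorithmic claim.

The case $d=1$ is the stochastic knapsack problem, for which Dean, Goemans and Vondr\'ak proved $G(1)\leq4$ \cite{DGV08}. Barak and Talgam-Cohen recently showed $G(1)\geq1+1/e$ \cite{BT}. The instances of Section \ref{S:3} are a perturbation of the Bernoulli items that appear in \cite{BT}. In higher dimensions, the paper \cite{DGV05} also finds the order of the gap for set packing and for $b$-matching; see \cite{V} for a fuller account, including lower bounds. To our knowledge the leading constant for general sizes had not been determined, with or without weights.

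Several of our tools are borrowed. Building a non-adaptive policy from a random run of an adaptive one is a standard device in stochastic probing, see \cite{GNS} and \cite{BSZ}. Proposition \ref{prop:entropy} is a version of the conditioning lemma used for parallel repetition in \cite{Raz} and \cite{Hol}. The comparison of an adapted sequence with fresh copies of its terms is the basic idea of decoupling \cite{dlPG}.

Two questions are not settled here. We do not determine $G(d)$ or $G_{\mathrm u}(d)$ for any fixed $d$. For arbitrary values we only place the leading constant in $[1,\kappa]$, and we do not know whether it equals $1$.

\section{The setting of adaptive policies}\label{S:2}

In this section we fix notation and collect three lemmas. Randomization does not increase $A$ or $N$, since one can fix the best value of the random seed. We therefore take adaptive policies to be deterministic, and we use random orderings freely when bounding $N$ from below.

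Fix an adaptive policy. At its $t$-th \emph{attempt} it inserts an item $I_t$ and sees a size $s_t$. Put $Y_t=s_1+\dots+s_t$, and let $\F_t$ be generated by $s_1,\dots,s_t$. The item $I_t$ is $\F_{t-1}$-measurable. Given $\F_{t-1}$, the size $s_t$ has the law of $S_{I_t}$. The attempt \emph{succeeds} if $Y_t\leq\one$, where vectors are compared coordinatewise. Every attempt except possibly the last succeeds. A realization of this process is called a \emph{run}.

The continuation of a policy after any history is again a policy, with fewer items and less room. Its expected value is therefore at most $A$. This gives a lower bound for the level sets of the reward.

\begin{lemma}\label{lem:level}
Let $W=\sum_t W_t$, where $W_t$ is $\F_t$-measurable, $0\leq W_t\leq B$, and $W_t$ is at most the value earned at attempt $t$. Then for every $x\geq0$
\[
\E W\leq x+(A+B)\,\PP(W>x).
\]
\end{lemma}

\begin{proof}
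Let $\tau$ be the first time at which the partial sum exceeds $x$. If there is no such time, then $W\leq x$. Otherwise $W\leq x+B+\sum_{t>\tau}W_t$, and the last sum has conditional expectation at most $A$ given $\F_\tau$.
\end{proof}

Entries which are not large cause an overflow only at second order.

\begin{lemma}\label{lem:small}
If $\xi_1,\dots,\xi_n$ are independent and take values in $[0,\frac12]$, then
\[
\PP\Big(\sum_a\xi_a>1\Big)\leq2\sum_{a\neq b}\E\xi_a\,\E\xi_b .
\]
\end{lemma}

\begin{proof}
If $\sigma=\sum_a\xi_a>1$, then $\sum_{a\neq b}\xi_a\xi_b=\sigma^2-\sum_a\xi_a^2\geq\sigma(\sigma-\frac12)>\frac12$. Now use Markov's inequality.
\end{proof}

The last lemma is a standard exponential estimate, see \cite{Fre}.

\begin{lemma}\label{lem:comp}
Let $X_1,\dots,X_n$ be adapted with values in $[0,1]$, and let $0<\theta<1$ and $u>0$. With probability at least $1-e^{-u}$,
\[
(1-\theta)\sum_t\E[X_t\mid\F_{t-1}]\leq\sum_tX_t+\frac u\theta .
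\]
\end{lemma}

\begin{proof}
Put $x_t=\E[X_t\mid\F_{t-1}]$. By convexity,
\[
\E[e^{-\theta X_t}\mid\F_{t-1}]\leq1-(1-e^{-\theta})x_t\leq e^{-\theta(1-\theta)x_t}.
\]
Hence $\exp\big(\theta(1-\theta)\sum_t x_t-\theta\sum_t X_t\big)$ has mean at most $1$, and Markov's inequality applies.
\end{proof}

\section{Constructing the lower bound}\label{S:3}

The instances below make each coordinate fill up exactly, at a random moment. A policy must react at that very moment in order to continue.

\begin{proposition}\label{prop:lower}
For every $d\geq1$ we have $G(d)\geq G_{\mathrm u}(d)\geq d+1$.
\end{proposition}

\begin{proof}
Fix $\eps\in(0,1)$ and $n\geq1$. Let $\delta_k=2^{k-n-3}$ and $\sigma_k=\delta_1+\dots+\delta_{k-1}$, so that $\sigma_k<\delta_k\leq\frac18$ for $1\leq k\leq n$. The items are the pairs $(j,k)$ with $0\leq j\leq d$ and $1\leq k\leq n$. All have value $1$, and each of them \emph{jumps} independently with probability $\eps$. The sizes are
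\[
S_{(j,k)}=\begin{cases}(1-\sigma_k)e_j&\text{if it jumps},\\ \delta_ke_j&\text{otherwise},\end{cases}
\quad(1\leq j\leq d),
\qquad
S_{(0,k)}=\begin{cases}2e_1&\text{if it jumps},\\ 0&\text{otherwise}.\end{cases}
\]

Consider the following adaptive policy. For $j=1,\dots,d$ in turn, it inserts $(j,1),(j,2),\dots$ until one of them jumps or none is left. All these items fit. It then inserts $(0,1),(0,2),\dots$. As $n\to\infty$ its expected value tends to $\frac{d+1}{\eps}-1$.

Now fix any ordering and consider its first $m$ items. If one of the items $(0,k)$ jumps, they do not fit. Suppose that $(j,k)$ jumps, where $j\geq1$, and that some $(j,k')$ with $k'>k$ is also present. The load in coordinate $j$ is then at least $1-\sigma_k+\delta_{k'}>1$. So, apart from one specified item for each $j\geq1$, none of the $m$ items may jump. They fit with probability at most $(1-\eps)^{\max(m-d,0)}$, and summing over $m$ gives $N\leq d+\frac1\eps$.

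Letting $n\to\infty$ and then $\eps\to0$ finishes the proof.
\end{proof}

\section{Verifying the unweighted bound}\label{S:4}

We first prove a statement about deterministic packings, and then reduce Theorem \ref{thm:A} to it.

\subsection{Sampling from packings}

A \emph{packing of length $T$} is a list of $T$ vectors in $[0,\infty)^d$ whose sum is at most $\one$.

\begin{proposition}\label{prop:packing}
Let $T\geq d$, and fix $m$ packings of length $T$. For $1\leq a\leq m$, let $x^a$ be the vector at a uniformly random position of the $a$-th packing, the positions being independent. Then
\[
\PP(x^1+\dots+x^m\leq\one)\geq\Big(1-\frac dT\Big)^{m-1}-\frac{3dm^2}{T^2}.
\]
\end{proposition}

\begin{proof}
In each packing and for each coordinate $j$, choose a position with the largest $j$-th entry and call it the \emph{owner} of $j$. Let $b^a_j$ be $1$ minus this entry in the $a$-th packing. The other $j$-th entries of that packing are each at most $\frac12$, and they add up to at most $b^a_j$. In each packing, \emph{mark} exactly $d$ positions, including all the owners.

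\emph{Award} each coordinate $j$ to one packing $a(j)$ for which $b^a_j$ is largest, and let $n_a$ be the number of coordinates awarded to packing $a$. Thus $\sum_a n_a=d$. Call a marked position of packing $a$ \emph{safe} if every coordinate that it owns is awarded to $a$. A marked position which is not safe owns one of the $d-n_a$ other coordinates, and different positions own different coordinates. Therefore packing $a$ has at least $n_a$ safe positions.

Let $\mathcal E$ be the event that either none of the $m$ chosen positions is marked, or exactly one is marked and it is safe. With $q=d/T$,
\begin{equation}\label{eq:one}
\PP(\mathcal E)\geq(1-q)^m+(1-q)^{m-1}\sum_{a=1}^m\frac{n_a}{T}=(1-q)^{m-1}.
\end{equation}

It remains to show that an overflow is unlikely on $\mathcal E$. Put $y^a_j=0$ if the position chosen in packing $a$ owns $j$, and $y^a_j=x^a_j$ otherwise. Then $0\leq y^a_j\leq\frac12$ and $\E y^a_j\leq b^a_j/T\leq1/T$. On $\mathcal E$, coordinate $j$ can overflow in only two ways.

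The first is that no chosen position owns $j$ and $\sum_ay^a_j>1$. By Lemma \ref{lem:small}, this has probability at most $2m^2/T^2$.

The second is that a chosen position owns $j$. It is then the only marked one and it is safe, so it lies in packing $a(j)$. The overflow means that
\[
\sum_{a\neq a(j)}y^a_j>b_j^{a(j)}.
\]
The left side has mean at most $m\,b_j^{a(j)}/T$, by the choice of $a(j)$. So the inequality has probability at most $m/T$; if $b_j^{a(j)}=0$ it is impossible. It is independent of the position chosen in packing $a(j)$, which owns $j$ with probability $1/T$. The second way thus has probability at most $m/T^2$.

Summing over $j$ and subtracting from \eqref{eq:one} gives the claim.
\end{proof}

\subsection{Conditioning on a long run}

We write $D(\cdot\,\|\,\cdot)$ for relative entropy, with natural logarithms. We use its chain rule, its convexity, and Pinsker's inequality $\sup_E|\mu(E)-\nu(E)|\leq\sqrt{D(\mu\|\nu)/2}$, see \cite{CT}.

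Fix an adaptive policy and let $L$ be its number of successful attempts. Suppose that $\PP(L\geq T)\geq\eta>0$ for some integer $T\geq1$, and let $\QQ=\PP(\,\cdot\mid L\geq T)$. Under $\QQ$, the items $I_1,\dots,I_T$ are distinct and $s_1,\dots,s_T$ is a packing.

Let $\mu$ be the law of $(I_t,s_t)$ under $\QQ$, where $t$ is independent of the run and uniform on $\{1,\dots,T\}$. Let $\nu$ be the law of a pair $(J,x)$ in which $J$ has the law of this $I_t$ and, given $J=i$, the vector $x$ has the law $\lambda_i$ of $S_i$.

\begin{proposition}\label{prop:entropy}
We have $D(\mu\|\nu)\leq\frac1T\log\frac1\eta$.
\end{proposition}

\begin{proof}
Regard $\PP$ and $\QQ$ as laws of $(s_1,\dots,s_T)$, using a dummy symbol after the end of the run. The event $\{L\geq T\}$ is determined by this sequence. By the chain rule,
\[
\log\frac1\eta\geq D(\QQ\|\PP)=\sum_{t=1}^T\E_\QQ\,D\big(\QQ(s_t\in\cdot\mid\F_{t-1})\,\big\|\,\lambda_{I_t}\big).
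\]
Under $\mu$, the conditional law of the size given that the item is $i$ is an average of the laws $\QQ(s_t\in\cdot\mid\F_{t-1})$, taken over the times and histories with $I_t=i$. By convexity, $D(\mu\|\nu)$ is at most $1/T$ times the sum above.
\end{proof}

\subsection{Reducing Theorem \ref{thm:A} to packings}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The lower bound is Proposition \ref{prop:lower}. For the upper bound let $d\geq3$, fix an unweighted instance, and take a policy with $\E L\geq A-1$. Let $T\geq0$ be the largest integer with $\PP(L\geq T)\geq1/d$. Lemma \ref{lem:level} with $W=L$ and $B=1$ gives $A-1\leq T+(A+1)/d$, so
\begin{equation}\label{eq:AT}
A\leq\frac{d}{d-1}\,(T+2).
\end{equation}

\smallskip
\noindent\emph{Case 1: $T<d$.} Here $A\leq d+3$. Under any policy, an attempt succeeds with conditional probability at most $\max_i\PP(S_i\leq\one)\leq N$, and the expected number of attempts is at most $A+1$. Hence $A\leq N(A+1)$, and $A/N\leq d+4$.

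\smallskip
\noindent\emph{Case 2: $T\geq d$.} Define $\mu$ and $\nu$ as above, with $\eta=1/d$. Let
\[
M=\Big\lceil\frac Td\log d\Big\rceil\leq\frac{2T}{d}\log d,
\]
and draw $(J_1,x^1),\dots,(J_M,x^M)$ independently from $\nu$. We use the ordering $J_1,\dots,J_M$ with repetitions deleted. Given the items, the vectors attached to their first occurrences have the joint law of the true sizes. So the $m$-th draw packs an item whenever $J_m$ is new and $x^1+\dots+x^m\leq\one$.

Since $I_1,\dots,I_T$ are distinct, each item is drawn with probability at most $1/T$. Thus $J_m$ is a repetition with probability at most $M/T$.

By Proposition \ref{prop:entropy} and Pinsker's inequality, replacing $\nu$ by $\mu$ in all the draws changes any probability by at most $\sqrt{M\log d/(2T)}$. After this replacement the vectors $x^a$ are uniformly chosen members of independent random packings of length $T$. Applying Proposition \ref{prop:packing} conditionally on these packings, we obtain
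\[
N\geq\sum_{m=1}^M\Big(1-\frac dT\Big)^{m-1}-M\bigg(\frac{3dM^2}{T^2}+\sqrt{\frac{M\log d}{2T}}+\frac MT\bigg).
\]
The sum is at least $\frac Td(1-e^{-Md/T})\geq\frac Td(1-\frac1d)$. The expression in the last parentheses is at most
\[
\frac{12(\log d)^2}{d}+\frac{\log d}{\sqrt d}+\frac{2\log d}{d}.
\]
Therefore, with an absolute constant $C'$,
\[
N\geq\frac Td\bigg(1-\frac{C'(\log d)^2}{\sqrt d}\bigg).
\]
By \eqref{eq:AT} we have $A\leq T(d+2)/(d-1)$, and the theorem follows.
\end{proof}

\section{Verifying the weighted bound}\label{S:5}

Throughout this section we normalize $N=1$ and fix $0<\eps<\frac1{100}$. The dimension $d$ is large in terms of $\eps$. Every $o(1)$ refers to $d\to\infty$ with $\eps$ fixed, uniformly over instances. We will prove that
\begin{equation}\label{eq:goal}
A\leq(\kappa+C\eps)\,d
\end{equation}
with an absolute constant $C$. Together with Proposition \ref{prop:lower}, this gives Theorem \ref{thm:B}.

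Call a vector \emph{light} if it has no large entry. Its \emph{small part} is the vector obtained by replacing every large entry with $0$. For an item $i$, let $w_{i,j}$ be the mean of the $j$-th entry of the small part of $S_i$, and put
\[
p_i=\PP(S_i\text{ is not light}),\qquad r_i=\PP(S_i\text{ has exactly one large entry}),\qquad h_i=2p_i-r_i .
\]
Thus $h_i\geq p_i$, and $h_i$ is the mean of the number of large entries of $S_i$, capped at $2$. We abbreviate $v_{I_t}$ to $v_t$, and likewise for the other parameters.

The plan is to find a run in which $\sum_t h_t$ is at most about $d$, and to show that its value is at most about $\kappa\sum_t h_t$.

\subsection{Selecting a typical run}

Take a policy with expected value at least $A-1$. Call attempt $t$ \emph{regular} if
\[
\PP(Y_t\not\leq\one\mid\F_{t-1})\leq\eps .
\]
Inserting item $i$ alone shows that $v_i\,\PP(S_i\leq\one)\leq1$. So every attempt has conditional expected reward at most $1$, and a regular attempt has $v_t\leq1/(1-\eps)$. A run has at most one overflow, so the expected number of irregular attempts is at most $1/\eps$. If $W$ is the value earned by regular attempts, then
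\begin{equation}\label{eq:EW}
\E W\geq A-1-1/\eps .
\end{equation}

We sort the regular attempts into three types:
\[
\text{type I: }p_t<\eps,\qquad\text{type II: }p_t>\tfrac9{10},\qquad\text{type III: }\eps\leq p_t\leq\tfrac9{10}.
\]
Choose an integer $k=k(\eps)\geq2$ with
\begin{equation}\label{eq:k}
\sum_{m>k}\big((1-\eps)^m+2^{1-m}\big)\leq\eps,\qquad\text{and put}\qquad\delta=\frac{\eps^2}{3k^2}.
\end{equation}
A grid of mesh $\delta$ in the variables $(v,p,r)$ divides type III into at most $K=K(\eps)$ \emph{classes}. Within a class, each of these parameters varies by at most $\delta$. The type and the class of attempt $t$ are $\F_{t-1}$-measurable.

Finally, define
\[
\varphi_{i,j}(x)=\PP(S_i\text{ is light and }S_{i,j}\leq x),
\]
let $\ell_t$ be the indicator that $s_t$ is light, and put $z_{t,j}=\ell_t\,\varphi_{I_t,j}(s_{t,j})$. Exchanging two independent copies of $S_{I_t}$ shows that
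\begin{equation}\label{eq:half}
\E[\ell_t\mid\F_{t-1}]=1-p_t,\qquad\E[z_{t,j}\mid\F_{t-1}]\geq\tfrac12(1-p_t)^2 .
\end{equation}

\begin{proposition}\label{prop:run}
Put $\Lambda=11\log d$. There is a run with the following properties.
\begin{enumerate}
\item[(a)] $W\geq(1-\eps)A-3-1/\eps$.
\item[(b)] $\sum_th_t\leq(1+3\eps)d$.
\item[(c)] $\sum_tw_{t,j}\leq\Lambda$ for every $j$.
\item[(d)] If $B$ is a set of attempts which are consecutive within one class, then for every $j$
\[
\Big|\sum_{t\in B}\big(\ell_t-(1-p_t)\big)\Big|\leq2d^{2/3},\qquad\sum_{t\in B}z_{t,j}\geq\frac12\sum_{t\in B}(1-p_t)^2-2d^{2/3}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $x$ be the right side of (a). If $x<0$, then (a) always holds. Otherwise \eqref{eq:EW} and Lemma \ref{lem:level}, with the bound $2$ on each term, give $(A+2)\PP(W>x)\geq\eps A+2$. In both cases (a) has probability at least $\eps$. It is enough to show that (b), (c) and (d) fail with probability $o(1)$.

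Let $2X_t$ be the number of large entries of $s_t$, capped at $2$. The successful attempts have at most $d$ large entries in total, so $\sum_t2X_t\leq d+2$. Lemma \ref{lem:comp} with $\theta=\eps$ and $u=\log d$ gives (b), except with probability $1/d$.

Next let $X_t$ be the $j$-th entry of the small part of $s_t$. Then $\sum_tX_t\leq\frac32$. Lemma \ref{lem:comp} with $\theta=\frac12$ and $u=2\log d$ gives (c) for this $j$, except with probability $d^{-2}$.

For (d), fix a class and an integer $n\leq2d/\eps$. Sum the differences between $\ell_t$ and its conditional mean over the first $n$ attempts of the class, adding zeros if there are fewer. This is a sum of $n$ martingale differences bounded by $1$. By Azuma's inequality \cite{Az}, it exceeds $d^{2/3}$ in absolute value with probability at most
\[
2\exp\big(-d^{4/3}/(2n)\big)\leq2\exp\big(-\eps d^{1/3}/4\big).
\]
The same holds for each $z_{t,j}$. The union over all classes, all $n$ and all $j$ has probability $o(1)$. When (b) holds, there are at most $2d/\eps$ attempts of type III. Subtracting two partial sums and using \eqref{eq:half} gives (d).
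\end{proof}

Fix such a run for the rest of the section, and discard its last attempt if that attempt failed. The run is now a deterministic list of distinct items. We use it only to choose orderings, and from here on probabilities refer to these choices and to fresh, independent sizes $S_i$.

\subsection{Items which are usually light}

\begin{proposition}\label{prop:I}
The total value $V$ of the attempts of type I satisfies
\[
V\leq(1+3\eps)(P+1),\qquad\text{where}\quad P=\eps d+\sum_{t\text{ of type I}}p_t .
\]
\end{proposition}

\begin{proof}
Give the items of type I independent uniform labels in $[0,1]$, and insert them in increasing order of label. Suppose that the item of attempt $t$ has label $\rho$. Each of the others then precedes it independently with probability $\rho$. Since $1-\rho p\geq(1-\rho)^p$ for $0\leq p\leq1$, this item and all its predecessors are light with probability at least $(1-\eps)(1-\rho)^P$. By Lemma \ref{lem:small} and (c), their small parts overflow with probability at most
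\[
\sum_{j=1}^d2\big(\rho^2\Lambda^2+2\rho\Lambda w_{t,j}\big).
\]

We integrate over $0\leq\rho\leq\rho_0$, where $\rho_0=\log(1/\eps)/(\eps d)$. As $P\geq\eps d$, we have
\[
\int_0^{\rho_0}(1-\rho)^P\,d\rho\geq\frac{1-\eps}{P+1}.
\]
Multiplying by $v_t\leq2$, summing over $t$, and using (c) again, we get
\[
1=N\geq\frac{(1-\eps)^2\,V}{P+1}-Vd\Lambda^2\rho_0^3-4d\Lambda^2\rho_0^2 .
\]
By (b) we have $P+1\leq2d$. Moreover $d\Lambda^2\rho_0^3=o(1/d)$ and $d\Lambda^2\rho_0^2=o(1)$. The claim follows, because $(1-\eps)^{-2}<1+3\eps$.
\end{proof}

\subsection{Items which are often large}

The constant $\kappa$ comes from the function
\begin{equation}\label{eq:Phi}
\Phi(p,r)=1+\sum_{m\geq2}\bigg[(1-p)^m+r\Big(\frac{1-p}{2}\Big)^{m-1}\bigg]=1+\frac{(1-p)^2}{p}+r\,\frac{1-p}{1+p}.
\end{equation}

\begin{lemma}\label{lem:Phi}
If $0<p\leq1$ and $0\leq r\leq p$, then $(2p-r)\,\Phi(p,r)\geq1/\kappa$.
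\end{lemma}

\begin{proof}
Write $r=(1-\gamma)p$ with $0\leq\gamma\leq1$. Put $\alpha=1-p+p^2$ and $\beta=p^2(1-p)/(1+p)$, so that $\beta\leq\alpha$. Then
\[
(2p-r)\Phi(p,r)=(1+\gamma)\big(\alpha+(1-\gamma)\beta\big)=\alpha+\beta+\gamma(\alpha-\gamma\beta)\geq\alpha+\beta .
\]
Finally,
\[
\alpha+\beta=\frac{1+p^2}{1+p}=(1+p)+\frac2{1+p}-2\geq2\sqrt2-2=\frac1\kappa. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:III}
If a class contains at least $\eps d/K$ attempts, then every attempt $t$ in it satisfies
\[
v_t\leq\delta+\frac{\kappa h_t}{1-5\eps}.
\]
\end{proposition}

\begin{proof}
Let $(v,p,r)$ be the parameters of one attempt in the class, and let $n$ be the size of the class. Take $k$ successive blocks $B_1,\dots,B_k$, each made of $\lfloor n/k\rfloor$ attempts which are consecutive within the class. Let $B_a^*$ be the set of $t\in B_a$ for which $s_t$ is light.

By (d) we have $|B_a^*|\geq|B_a|/20$, so $|B_a^*|$ is at least a multiple of $d$ depending only on $\eps$. Also by (d), for every $a$ and $j$,
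\begin{equation}\label{eq:block}
\frac1{|B_a^*|}\sum_{t\in B_a^*}\varphi_{I_t,j}(s_{t,j})\geq\frac{(1-p-\delta)^2}{2(1-p+\delta)}-o(1)\geq\frac{1-p}2-2\delta .
\end{equation}

Choose $u_a$ uniformly from $B_a^*$, independently for $a=1,\dots,k$, and insert $I_{u_1},\dots,I_{u_k}$ in this order. Let $X^1,\dots,X^k$ be their sizes. The pairs $(u_a,X^a)$ are independent. By (c), each entry of the small part of $X^a$ has mean at most $\Lambda/|B_a^*|$. By Lemma \ref{lem:small}, the small parts overflow in some coordinate with probability at most
\[
2dk^2\Lambda^2\big/\min_a|B_a^*|^2=o(1).
\]

The first item fits with probability at least $1-\eps$, because its attempt is regular. For $2\leq m\leq k$ we consider two disjoint events.

The first event is that $X^1,\dots,X^m$ are all light. It has probability at least $(1-p-\delta)^m$.

The second event is that both of the following hold.
\begin{enumerate}
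\item[(i)] $X^m$ has exactly one large entry, in a coordinate which we call $j$, and $Y_{u_m-1}+X^m\leq\one$.
\item[(ii)] For each $a<m$, the vector $X^a$ is light and $X^a_j\leq s_{u_a,j}$.
\end{enumerate}
By regularity, (i) has probability at least $r-\delta-\eps$. Condition on $(u_m,X^m)$, which fixes $j$. By independence and \eqref{eq:block}, (ii) then has probability at least $\big(\frac{1-p}2-2\delta\big)^{m-1}$. Since $u_1<\dots<u_m$, on this event we have
\[
\sum_{a\leq m}X^a_j\leq\sum_{a<m}s_{u_a,j}+X^m_j\leq Y_{u_m-1,j}+X^m_j\leq1 ,
\]
and no other coordinate contains a large entry.

On either event, the first $m$ items fit unless the small parts overflow. So they fit with probability at least
\[
(1-p-\delta)^m+(r-\delta-\eps)\Big(\frac{1-p}2-2\delta\Big)^{m-1}-o(1).
\]
This is at least the $m$-th term of the series in \eqref{eq:Phi}, minus $3m\delta+\eps2^{1-m}+o(1)$. Summing over $m$ and using \eqref{eq:k}, we find that the expected number of packed items is at least
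\[
\Phi(p,r)-4\eps-o(1)\geq(1-5\eps)\,\Phi(p,r).
\]
Each of them has value at least $v-\delta$. Hence $(v-\delta)(1-5\eps)\Phi(p,r)\leq N=1$, and Lemma \ref{lem:Phi} finishes the proof.
\end{proof}

\subsection{Summing over the run}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We bound $W$ for the run chosen in Proposition \ref{prop:run}.

The attempts of type I are covered by Proposition \ref{prop:I}, where $p_t\leq h_t$. An attempt of type II satisfies
\[
v_t\leq\frac1{1-\eps}\leq\frac9{10}\,\kappa\leq\kappa h_t .
\]
The classes with fewer than $\eps d/K$ attempts contribute at most $2\eps d$ in total. The remaining classes are covered by Proposition \ref{prop:III}. They contain at most $2d/\eps$ attempts, so the terms $\delta$ add up to at most $\eps d$.

Since $1+3\eps\leq\kappa$, these estimates give
\[
W\leq\frac{\kappa}{1-5\eps}\sum_th_t+(1+3\eps)(\eps d+1)+3\eps d .
\]
Properties (a) and (b) now yield \eqref{eq:goal}. As $\eps$ was arbitrary, the theorem follows.
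\end{proof}

\begin{thebibliography}{99}
\bibitem{Fre} D.~Freedman. Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product. \emph{Ann. Probab.}, 1:910--925, 1973.
\end{thebibliography}

\end{document}
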